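\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}[theorem]
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Dimensions of the Spaces of Cusp Forms of Weight One Outside a Thin Set of Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

When the weight $k$ is at least 2, the Riemann--Roch theorem gives the dimension $g_1(N,k)$ of the space of cusp forms on $\Gamma_1(N)$. Martin \cite{Martin} found equally explicit formulas for the spaces of newforms, along with their extreme and average orders. In weight one no such formula is known, and even the order of magnitude is an open problem.

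Deligne and Serre \cite{DS} attached to each newform of weight one a two-dimensional Artin representation, whose conductor is the level and whose determinant is the character. The newform is called dihedral, tetrahedral, octahedral, or icosahedral according to the projective image. The last three types are expected to be very rare. For a prime $q\equiv3\pmod4$, for example, one expects $g_1(q,1)=\frac12h(-q)+O(q^\ep)$, where $h(-q)$ is the class number (see \cite{Serre,Duke}). The first power saving over the trivial bound was obtained by Duke \cite{Duke}, with exponent $\frac{11}{12}$, and Wong \cite{Wong} extended his method to general levels. Michel and Venkatesh \cite{MV} then proved that the number of newforms of level $N$, of given character, and of given type is
\begin{equation}
O(N^{e+\ep}),\quad\text{where } e=\tfrac12,\ \tfrac23,\ \tfrac45,\ \tfrac67 \text{ for the four types respectively.}
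\label{MV.bound}
\end{equation}
The icosahedral exponent $\frac67$ governs the dimension, and as far as we know it is still the best exponent in the literature.

In this paper we show that for real characters, the exponent $\frac67$ can be approached only on an extremely thin set of levels. Let $g(N,\chi)$ denote the dimension of the space $S_1(N,\chi)$ of cusp forms of weight one, level $N$, and character $\chi$.

\begin{theorem}
For every $\ep>0$ there is a $\delta>0$ such that, for all but $O(Q^{1/14+\ep})$ integers $N\le Q$, we have
\[
g(N,\chi)\le N^{6/7-\delta}
\]
for every real character $\chi$ modulo $N$.
\label{main.theorem}
\end{theorem}

Thus the bound \eqref{MV.bound} can be improved for almost all members of any set of at least $Q^{1/14+2\ep}$ levels up to $Q$, however that set is chosen. It might be a short interval, say, or the set of values of a polynomial of degree at most 13. A bound for the average of $g(N,\chi)$ over all levels cannot give this conclusion: even a bounded average for the number of icosahedral forms would leave room for $Q^{1/7}$ exceptions.

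At prime level, an icosahedral form necessarily has real character. We can therefore treat the whole space of cusp forms on $\Gamma_1(q)$, and here we give explicit exponents.

\begin{theorem}
Let $k\ge2$ be an integer, and let $0<\delta\le\frac1{70k}$ and $\ep>0$. Then $g_1(q,1)\le q^{6/7-\delta+\ep}$ for all but $O(Q^\kappa)$ primes $q\le Q$, where
\[
\kappa=\tfrac1{14}+\tfrac5{14k}+\big(14k+4+\tfrac6k\big)\delta.
\]
In particular, $g_1(q,1)\le q^{17/20+\ep}$ for all but $O(Q^{1/2})$ primes $q\le Q$.
\label{prime.theorem}
\end{theorem}

We have not been able to remove the exceptional set unconditionally, and our exponents remain far from the conjectured $\frac12$. The proof does reduce the removal of the exceptions to an estimate for complete exponential sums in which neither the level nor any modular form appears.

\begin{theorem}
Suppose that the statement $H(\sigma)$ of Definition \ref{H.def} below holds for some $\sigma<\frac9{10}$. Then there is a $\delta>0$ such that $g(N,\chi)\ll N^{6/7-\delta}$ for all $N$ and all real characters $\chi$ modulo~$N$.
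\label{conditional.theorem}
\end{theorem}

To formulate the hypothesis, we write $e(t)=e^{2\pi it}$ and
\[
S_\chi(m,n;c)=\sum_{\substack{d\bmod c\\(d,c)=1}}\chi(d)\,e\Big(\frac{m\bar d+nd}c\Big),
\]
omitting the subscript when $\chi$ is trivial.

\begin{definition}
We set $K(s;c)=c^{-1/2}S(s,s;c)$ if $(s,c)=1$, and $K(s;c)=0$ otherwise. For a tuple $\mathbf n=(n_1,\dots,n_{2k})$ of positive integers and an integer $h$, we set
\[
\mathfrak S(\mathbf n,h;c)=\sum_{s\bmod c}K(sn_1;c)\cdots K(sn_{2k};c)\,e(hs/c).
\]
The tuple $\mathbf n$ is \emph{unpaired} if one of its entries differs from all the others.
\end{definition}

\begin{definition}
For $\frac12\le\sigma\le1$, the statement $H(\sigma)$ is that for every $k$ and every $\ep>0$,
\[
\sum_{\substack{c\le C\\(c,m)=1}}\mu^2(c)\,\mathfrak S(\mathbf n,0;c)\ll_{k,\ep}C^{1/2+\sigma}\big(Cm\max_in_i\big)^\ep
\]
uniformly for $C\ge1$, positive integers $m$, and unpaired tuples $\mathbf n$.
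\label{H.def}
\end{definition}

We shall see that $H(1)$ is true. The function $\mathfrak S(\mathbf n,0;c)$ is multiplicative in $c$, and its values at primes are normalized error terms for the number of points on the hypersurface $\sum n_i(z_i+z_i^{-1})=0$. The Riemann hypothesis for the $L$-functions of these hypersurfaces predicts $H(\frac12)$. We remark that the zero-free half-plane $\re s>\frac78$ announced in \cite{OpenAI} for Dirichlet $L$-functions has the numerical strength required in Theorem \ref{conditional.theorem}, but it does not cover these $L$-functions.

Our starting point is the amplifier of \cite{MV}, which rests on a relation between the Fourier coefficients at $p^{12}$, $p^8$, and $p^2$. Michel and Venkatesh estimate the resulting Kloosterman sums by Weil's bound, and our task is to find cancellation among them. When $\chi$ is real, the part of each sum belonging to the level can be evaluated. (The use of Sali\'e's evaluation together with an average over levels goes back to Iwaniec \cite{Iwaniec}, in half-integral weight.) What remains is essentially $K(b^6\overline N;c)$, where $b$ has size $N^{2/7}$ and $c$ has size $N^{5/7}$. We arrange for $b$ to have a small factor and apply H\"older's inequality in that factor, as in the trilinear estimate of Fouvry, Kowalski, Michel, and Sawin \cite{FKMS}. This succeeds once the other variables, the level among them, run over more than $\sqrt c$ residue classes. The exponent $\frac1{14}$ is the difference $\frac5{14}-\frac27$.

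In Section \ref{amplification.section} we bound the number of icosahedral forms by a sum of Kloosterman sums, and in Section \ref{moments.section} we establish the moment estimates that we need. Theorems \ref{main.theorem} and \ref{conditional.theorem} are proved together in Section \ref{proofs.section}, and Theorem \ref{prime.theorem} is proved in Section \ref{prime.section}.

\section{Notation and amplification}
\label{amplification.section}

From now on $\chi$ is an odd real character modulo $N$, and $I(N,\chi)$ denotes the number of icosahedral newforms $f=\sum a_f(n)e(nz)$ in $S_1(N,\chi)$. The letter $p$ denotes a prime, and $\tau$ is the divisor function. In the proofs, $\ep$ is an arbitrarily small positive number that may change from line to line. Implied constants may depend on $\ep$ and on the other fixed exponents.

We may assume that $I(N,\chi)>0$. If $p$ exactly divides $N$, then inertia at $p$ acts in the Artin representation as the sum of a trivial and a nontrivial character, so that the determinant is ramified. Consequently
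\begin{equation}
\text{if $p\mathrel{\|}N$, then $p$ is odd and the $p$-component of $\chi$ is the Legendre symbol.}
\label{local.condition}
\end{equation}

We begin with a substitute for the Kuznetsov formula.

\begin{lemma}
There is a smooth function $w$ on $(0,\infty)$, independent of $N$ and $\chi$, that vanishes on $(0,1]$ and satisfies $w,w'\ll1$, with the following property. For every finitely supported real sequence $(\lambda_n)$, the icosahedral newforms $f\in S_1(N,\chi)$ satisfy
\[
\sum_f\Big|\sum_n\lambda_na_f(n)\Big|^2\ll N^{1+\ep}\Big(\sum_n\lambda_n^2+|D(\lambda)|\Big),
\]
where
\[
D(\lambda)=\sum_{m,n}\lambda_m\lambda_n\sum_{\substack{c\ge1\\N\mid c}}\frac{S_\chi(m,n;c)}c\,w\Big(\frac{\sqrt{mn}}c\Big).
\]
\label{poincare.lemma}
\end{lemma}

\begin{proof}
Fix a nonzero smooth function $\psi\ge0$ with compact support in $(1,2)$, and define
\[
F(z)=\sum_n\frac{\lambda_n}{\sqrt n}\,\psi(n\im z)e(n\re z),\qquad
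P(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}\chi(d)\frac{|cz+d|}{cz+d}F(\gamma z).
\]
Here $(c,d)$ is the bottom row of $\gamma$, and $\Gamma_\infty$ is the stabilizer of $\infty$. The function $P$ is compactly supported modulo $\Gamma_0(N)$ and transforms like $\tilde f(z)=(\im z)^{1/2}f(z)$. We take inner products on $\Gamma_0(N)\backslash\mathbb H$ with respect to the hyperbolic area $dA$. Unfolding gives
\[
\langle\tilde f,P\rangle=\Big(\int_0^\infty\psi(t)e^{-2\pi t}t^{-3/2}\,dt\Big)\sum_n\lambda_na_f(n).
\]
The functions $\tilde f$ are mutually orthogonal. They satisfy the standard bound $\langle\tilde f,\tilde f\rangle\ll N^{1+\ep}$, which follows from the Rankin--Selberg formula and the estimate $L(1,\operatorname{Ad}f)\ll N^\ep$ (compare \cite{Duke,MV}). By Bessel's inequality, the left-hand side in the lemma is therefore $\ll N^{1+\ep}\langle P,P\rangle$.

Now we unfold one factor of $\langle P,P\rangle$. The identity coset in the other factor contributes a constant multiple of $\sum\lambda_n^2$. For the remaining cosets we may take $c>0$ and write $\gamma z=a/c-1/(c^2(z+d/c))$. Grouping the values of $d$ modulo $c$, and then replacing $z+d/c$ by $z/n$, we obtain exactly $D(\lambda)$ with
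\[
w(\xi)=\frac1\xi\int_{\mathbb H}\frac{|z|}z\,\psi(\im z)\,\psi\Big(\frac{\xi^2\im z}{|z|^2}\Big)\,e\Big({-\re z}-\frac{\xi^2\re z}{|z|^2}\Big)\,dA(z).
\]
The integrand vanishes unless $1<\im z<2$ and $\frac12\xi^2\im z<|z|^2<\xi^2\im z$. This region is empty if $\xi\le1$, and it has area $O(\xi)$ otherwise. On it, the integrand and its derivative in $\xi$ are bounded. Hence $w$ has the stated properties.
\end{proof}

The next lemma is where we use the assumption that $\chi$ is real. We write $r\mid N^\infty$ to mean that every prime factor of $r$ divides $N$.

\begin{lemma}
Suppose that $N\mid r\mid N^\infty$ and $(t,N)=1$. There are finitely many complex numbers $\gamma_i$ and real numbers $\theta_i$, with $\sum|\gamma_i|\ll r^{1/2+\ep}$, such that
\[
S_\chi(tb^2,tb^2;r)=\sum_i\gamma_i\,e(\theta_ib^2)
\]
for every integer $b$ relatively prime to $N$.
\label{salie.lemma}
\end{lemma}

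\begin{proof}
By the Chinese remainder theorem, it suffices to treat a prime power $r=p^j$ and to obtain $\sum|\gamma_i|\ll r^{1/2}$ with an absolute constant. If $j=1$, then by \eqref{local.condition} we may use Sali\'e's formula \cite[Lemma 12.4]{IK},
\begin{equation}
S_\chi(t,t;p)=\chi(t)\,G(\chi)\big(e(2t/p)+e(-2t/p)\big),
\label{salie.formula}
\end{equation}
where the Gauss sum $G(\chi)$ has modulus $\sqrt p$.

Suppose that $p$ is odd and $j\ge2$. We split the sum over $d$ into classes modulo $p$, on each of which $\chi$ is constant. The identity
\begin{equation}
(d+1/d)-(d'+1/d')=(d-d')(1-1/dd')
\label{difference.identity}
\end{equation}
shows that $d\mapsto d+1/d$ maps each class other than $\pm1$ isometrically onto a class modulo $p$ in $\Z_p$. These classes therefore contribute 0. The substitution $v=d^{1/2}-d^{-1/2}$ is an isometry from $1+p\Z_p$ onto $p\Z_p$, and $d+1/d=2+v^2$. Hence the classes $\pm1$ contribute
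\[
\chi(\pm1)\,e\Big(\frac{\pm2tb^2}r\Big)\sum_{\substack{v\bmod r\\p\mid v}}e\Big(\frac{\pm tb^2v^2}r\Big).
\]
The last sum is independent of $b$ and has modulus $r^{1/2}$.

Finally let $p=2$, so that the conductor of $\chi$ divides 8. If $j\le7$, the definition of $S_\chi$ already has the required form. If $j\ge8$, then \eqref{difference.identity} shows that each class modulo 16 with $d\equiv\pm3\pmod8$ is mapped uniformly onto a class modulo $2^7$, and so contributes 0. The classes $\pm1$ modulo 8 are treated as above, with $v$ running over the multiples of 8.
\end{proof}

We now set up the amplifier. Let $Q$ be large and $Q<N\le2Q$. Let $P_1,P_2\le Q$ be parameters, each exceeding a fixed positive power of $Q$, such that the intervals $(P_1,2P_1]$ and $(P_2,2P_2]$ are disjoint. Set
\begin{equation}
L=P_1P_2,\qquad P_0=\min\{P_1,P_2\},\qquad Y=P_1^2,\qquad X=P_2^2,\qquad C=2^{24}L^{12}/Q.
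\label{parameters}
\end{equation}
Let $\beta_y$ be the number of ordered factorizations of $y$ into two primes from $(P_1,2P_1]$, and define $\alpha_x$ in the same way using $(P_2,2P_2]$. These coefficients are at most 2, are supported on $Y<y\le4Y$ and $X<x\le4X$, and do not depend on $N$. Define
\begin{equation}
T(N,\chi)=\sum_{N\mid r\mid N^\infty}\ \sum_{(c,N)=1}\ \sum_{(xy,N)=1}\alpha_x\beta_y\frac{S_\chi(x^6y^6\bar c,x^6y^6\bar c;r)}{r\sqrt c}\,K(x^6y^6\bar r;c)\,w\Big(\frac{x^6y^6}{rc}\Big).
\label{T.def}
\end{equation}
Only terms with $rc\le2^{24}L^{12}$ occur. In particular $c\le C$, and there are $O(Q^\ep)$ values of $r$. By Lemma \ref{salie.lemma} and Weil's bound $|K(s;c)|\le\tau(c)$,
\begin{equation}
\text{each term of \eqref{T.def} is }\ll Q^\ep(rc)^{-1/2}.
\label{trivial.bound}
\end{equation}
The trivial bound for $T(N,\chi)$ is thus $Q^{\ep-1}L^8$.

\begin{prop}
We have
\[
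I(N,\chi)\ll Q^\ep\Big(\frac QL+\frac{L^6}{P_0}+\frac Q{L^2}|T(N,\chi)|\Big).
\]
\label{amplification.prop}
\end{prop}

\begin{proof}
Let $f$ be icosahedral and $p\nmid N$. For even $j$ we have $a_f(p^j)=\chi(p)^{j/2}\sin((j+1)\vartheta)/\sin\vartheta$, where $\vartheta\in\{0,\frac\pi2,\frac\pi3,\frac\pi5,\frac{2\pi}5\}$ is half the rotation angle of Frobenius. Checking these five values gives the relation used in \cite{MV}:
\[
a_f(p^{12})-a_f(p^8)-\chi(p)a_f(p^2)=1.
\]
We sum this over the primes $p_i\in(P_i,2P_i]$ not dividing $N$, and we multiply the sums for $i=1$ and $i=2$. The result is $\gg LQ^{-\ep}$. It is also the sum of nine linear forms $\sum\lambda_na_f(n)$, one for each pair $e_1,e_2\in\{2,8,12\}$, in which $\lambda_n=\pm1$ on the integers $n=p_1^{e_1}p_2^{e_2}$ and $\lambda_n=0$ elsewhere. Lemma \ref{poincare.lemma} therefore gives
\begin{equation}
I(N,\chi)L^2\ll Q^{1+\ep}\big(L+\max_\lambda|D(\lambda)|\big).
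\label{amplified}
\end{equation}

The indices in $D(\lambda)$ are squares, say $u^2$ and $v^2$. Write the modulus as $rc$, where $N\mid r\mid N^\infty$ and $(c,N)=1$. Then
\begin{equation}
S_\chi(u^2,v^2;rc)=\chi(uv)\,S_\chi(uv\bar c,uv\bar c;r)\,S(u^2\bar r,v^2\bar r;c).
\label{factorization}
\end{equation}
By Lemma \ref{salie.lemma} and Weil's bound, this is $\ll Q^\ep(rc)^{1/2}(u^2,v^2,c)^{1/2}$. Summing over $rc\le uv$, we see that each pair $(u,v)$ contributes $\ll Q^{\ep-1}(uv)^{1/2}$ to $D(\lambda)$. Unless $e_1=e_2=12$, it follows that $D(\lambda)\ll Q^{\ep-1}L^8/P_0^2$.

Now let $e_1=e_2=12$, and consider the terms with $(c,uv)>1$. There are $O(L^2/P_0)$ pairs with $(u,v)>1$. For each other pair we have $(u^2,v^2,c)=1$, and $c$ is a multiple of one of four primes exceeding $P_0$. In total, these terms contribute $\ll Q^{\ep-1}L^8/P_0$.

In the remaining terms, the last factor of \eqref{factorization} equals $\sqrt c\,K(uv\bar r;c)$. We also have $uv=x^6y^6$, where $y=p_1p_1'$ and $x=p_2p_2'$, and hence $\chi(uv)=1$. These terms therefore sum to $T(N,\chi)$, and the proposition follows from \eqref{amplified}.
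\end{proof}

With $L=Q^{1/7}$, the trivial bound for $T(N,\chi)$ recovers the exponent $\frac67$.

\section{Moments of short sums of Kloosterman sums}
\label{moments.section}

Throughout this section $k\ge2$ is a fixed integer.

\begin{lemma}
If $\mathbf n$ is unpaired, then uniformly in $h$ we have
\[
\sum_{c\le C}|\mathfrak S(\mathbf n,h;c)|\ll C^{3/2}\big(C\max_in_i\big)^\ep.
\]
In particular, $H(1)$ holds.
\label{deligne.lemma}
\end{lemma}

\begin{proof}
When $(c_1,c_2)=1$ we have $K(s;c_1c_2)=K(s\bar c_2;c_1)K(s\bar c_1;c_2)$, and $e(hs/c_1c_2)$ factors in the same way. Thus $\mathfrak S(\mathbf n,h;c)$ is multiplicative in $c$. Suppose that $n_j$ differs from the other entries, and set $\Delta=2\prod_{i\ne j}|n_j^2-n_i^2|$. We claim that
\begin{equation}
\mathfrak S(\mathbf n,h;p)\ll_k\sqrt p\qquad\text{if }p\nmid\Delta.
\label{square.root}
\end{equation}

The sum vanishes if $p$ divides some $n_i$. Otherwise, for $s\ne0$, the value $K(sn_i;p)=p^{-1/2}S(1,n_i^2s^2;p)$ is up to sign the trace at $n_i^2s^2$ of the Kloosterman sheaf $\mathcal K$ of rank 2 and weight 0. Let $a_1,\dots,a_t$ be the distinct values among the $n_i^2$ modulo $p$. By work of Katz (see \cite[Example 2.3(1) and Lemma 2.4]{FKM}), the geometric monodromy group of $\bigoplus_l[\times a_l]^*\mathcal K$ on $\mathbb G_m$ is $SL_2^t$. This group is connected, so it is unchanged on pulling back by $s\mapsto s^2$. In the tensor product of our $2k$ sheaves, the copy of $SL_2$ belonging to $n_j^2$ acts on exactly one factor. The tensor product therefore has no geometric quotient of rank one, and its twist by any Artin--Schreier sheaf has vanishing $H^2_c$. All the conductors involved are bounded in terms of $k$, so Deligne's theorem, in the form \cite[Proposition 1.1]{FKM}, gives \eqref{square.root}.

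Now write $c=c_0c_1$, where $c_1$ is the product of the primes $p\nmid\Delta$ that exactly divide $c$. Using \eqref{square.root} for $c_1$ and Weil's bound for $c_0$, we get $\mathfrak S(\mathbf n,h;c)\ll c^{1/2+\ep}c_0^{1/2}$. Each $c_0$ is the product of a divisor of $\Delta$ and a squarefull number. The sum in the lemma is therefore
\[
\ll C^{3/2+\ep}\sum_{c_0\le C}c_0^{-1/2}\ll C^{3/2+\ep}\,\tau(\Delta)\log2C,
\]
which establishes the lemma.
\end{proof}

\begin{lemma}
Let $Y\ge1$, let $b_y$ be complex numbers with $|b_y|\le2$, and let $h$ be an integer. Set
\[
A(s;c)=\sum_{y\le4Y}b_y\,K(sy^6;c)\,e(hsy^6/c).
\]
\begin{enumerate}
\item[(a)] We have
\[
\sum_{c\le C}\ \sum_{s\bmod c}|A(s;c)|^{2k}\ll(CY)^\ep\big(C^2Y^k+C^{3/2}Y^{2k}\big).
\]
\item[(b)] Suppose that $h=0$ and that $H(\sigma)$ holds. If the sum is restricted to those $c$ whose squarefull part is at most $U$, then it is
\[
\ll(CY)^\ep\big(C^2Y^k+U^2C^{1/2+\sigma}Y^{2k}\big).
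\]
\end{enumerate}
\label{moment.lemma}
\end{lemma}

\begin{proof}
Since $K$ is real, expanding the power expresses the sum over $s$ as a linear combination of sums $\mathfrak S(\mathbf n,h';c)$ with $\mathbf n=(y_1^6,\dots,y_{2k}^6)$. The coefficients are bounded, and neither they nor the integers $h'$ depend on $c$. There are $O(Y^k)$ tuples that are not unpaired, and each contributes $O(C^{2+\ep})$. Applying Lemma \ref{deligne.lemma} to the others proves (a).

For (b) we have $h'=0$. Write $c=mc'$, where $m\le U$ is squarefull and $c'$ is squarefree and relatively prime to $m$. For an unpaired tuple we bound $\mathfrak S(\mathbf n,0;m)$ trivially by $O(mC^\ep)$, and we apply $H(\sigma)$ to the sum over $c'$.
\end{proof}

The last lemma of this section passes from complete sums over $s$ to the residue classes that occur in \eqref{T.def}.

\begin{lemma}
Let $\mathcal R$ be a set of at most $J$ pairs $(x,r)$ of relatively prime positive integers, all bounded by a fixed power of $Q$. Let $B(s;c)\ge0$ be defined for $c\le C$ and $s$ modulo $c$, and set $M=\sum_{c\le C}\sum_{s\bmod c}B(s;c)^{2k}$. Then
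\[
\sum_{(x,r)\in\mathcal R}\ \sum_{\substack{c\le C\\(c,r)=1}}B(x^6\bar r;c)\ll Q^\ep CJ\Big(\Big(\frac1J+\frac1C\Big)\frac MC\Big)^{1/2k}.
\]
\label{holder.lemma}
\end{lemma}

\begin{proof}
Let $\nu(s;c)$ count the pairs in $\mathcal R$ with $(c,r)=1$ and $x^6\bar r\equiv s\pmod c$. Clearly $\sum_{c,s}\nu\le CJ$. For distinct pairs $(x,r)$ and $(x',r')$, the integer $x^6r'-x'^6r$ is nonzero and so has $O(Q^\ep)$ divisors. Hence $\sum_{c,s}\nu^2\ll CJ+Q^\ep J^2$. The lemma now follows from H\"older's inequality
\[
\sum_{c,s}\nu B\le\Big(\sum_{c,s}\nu\Big)^{1-1/k}\Big(\sum_{c,s}\nu^2\Big)^{1/2k}M^{1/2k}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{main.theorem} and \ref{conditional.theorem}}
\label{proofs.section}

Both theorems are consequences of the following count.

\begin{prop}
Suppose that $H(\sigma)$ holds, and let $\eta>0$. For every sufficiently small $\delta>0$, the number of levels $N\in(Q,2Q]$ such that $I(N,\chi)\ge Q^{6/7-\delta}$ for some real $\chi$ is
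\[
\ll Q^{(10\sigma-9)/14+\eta}.
\]
\label{count.prop}
\end{prop}

\begin{proof}
We may assume that $\eta<\frac1{14}$ and that $Q$ is large. Let $\E$ be a nonempty set of such levels, and choose a suitable character $\chi$ for each of them. It is enough to prove the bound when $|\E|\le Q^{1/7}$, since a larger set would have a subset violating it. Fix an integer $k\ge8$ and a number $0<\delta\le\frac1{56k}$, and take
\[
L=Q^{1/7+2\delta},\qquad P_1=Q^{1/2k},\qquad P_2=L/P_1,\qquad Z=Q^{14\delta}.
\]
In the notation \eqref{parameters} we then have $P_0=P_1\ge Z^2$ and $C\asymp Q^{5/7+24\delta}$, and also $Y^k=Q\ge C$. Since $Q/L=L^6/Z=Q^{6/7-2\delta}$, Proposition \ref{amplification.prop} shows that
\begin{equation}
|T(N,\chi)|\gg L^2Q^{-1/7-\delta-\ep}\qquad\text{for every }N\in\E.
\label{T.lower}
\end{equation}
We call a quantity negligible if it is $O(Q^{\ep-1}L^8/Z)=O(L^2Q^{-1/7-2\delta+\ep})$.

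By \eqref{trivial.bound}, the terms of $T(N,\chi)$ with $r>QZ$ are negligible, as are those with $rc<L^{12}/Z^2$. The same is true of the terms in which the squarefull part of $c$ exceeds $Z^2$, because the sum of the reciprocals of the squarefull numbers exceeding $Z^2$ is $O(1/Z)$. We discard all of these terms.

In the remaining terms, the argument of $w$ is $O(Z^2)$. After multiplication by a smooth cutoff at that scale, both $w$ and $w'$ have $L^2$ norm $O(Z)$, and so the Fourier transform of $w$ has $L^1$ norm $O(Z)$. We combine this with Lemma \ref{salie.lemma}, taking $t=x^6\bar c$ and $b=y^3$. For fixed $N$, $r$, $c$, and $x$, this gives
\[
S_\chi(x^6y^6\bar c,x^6y^6\bar c;r)\,w\Big(\frac{x^6y^6}{rc}\Big)=\int e(\theta y^6)\,d\rho(\theta)
\]
for all $y\in(Y,4Y]$ relatively prime to $N$, where $\rho$ is a complex measure of total variation $\ll Q^\ep Zr^{1/2}$. The measure depends on $N$, $r$, $c$, and $x$, and so we define
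\[
B(s;c)=\sup_\theta\Big|\sum_y\beta_y\,e(\theta y^6)K(sy^6;c)\Big|
\]
if the squarefull part of $c$ is at most $Z^2$, and $B(s;c)=0$ otherwise.

Only $O(Q^\ep Y/P_1)$ integers $y$ with $\beta_y\ne0$ have a factor in common with $N$. Inserting them changes the total by $O(Q^{\ep-1}L^8Z/P_1)$, which is negligible. Since $(rc)^{-1/2}\le Z/L^6$, we conclude from \eqref{T.lower} that
\[
L^2Q^{-1/7-\delta}\ll\frac{Q^\ep Z^2}{L^6}\sum_{\substack{N\mid r\mid N^\infty\\r\le QZ}}\ \sum_{\substack{x\le4X\\(x,r)=1}}\ \sum_{\substack{c\le C\\(c,r)=1}}B(x^6\bar r;c).
\]
We now sum over $N\in\E$. Each $r$ arises from at most $\tau(r)$ levels, and the number of pairs $(x,r)$ is $\ll Q^\ep X|\E|\ll C$. Lemma \ref{holder.lemma} therefore gives
\begin{equation}
|\E|L^2Q^{-1/7-\delta}\ll\frac{Q^\ep Z^2}{L^6}\,CX|\E|\Big(\frac M{CX|\E|}\Big)^{1/2k},
\label{after.holder}
\end{equation}
where $M=\sum_{c\le C}\sum_sB(s;c)^{2k}$.

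It remains to estimate $M$. If a trigonometric polynomial $R(\theta)$ has its frequencies in $[0,D]$, then the Cauchy--Schwarz inequality applied to the coefficients of $R^k$ gives $\sup|R|^{2k}\le(kD+1)\int_0^1|R|^{2k}$. We use this with $D=(4Y)^6$, and then for each $\theta$ we apply Lemma \ref{moment.lemma}(b) with $U=Z^2$. As $Y^k\ge C$ and $\sigma\ge\frac12$, the result is
\[
M\ll Q^\ep\,Y^6Z^4C^{1/2+\sigma}Y^{2k}.
\]
We insert this into \eqref{after.holder}, noting that $XY=L^2$ and $C/L^6\asymp Q^{-1/7+12\delta}$. This yields
\[
|\E|\ll Q^\ep\big(Q^{13\delta}Z^2\big)^{2k}\,\frac{Y^7Z^4C^{\sigma-1/2}}{L^2}\ll Q^{(10\sigma-9)/14+7/k+100k\delta}.
\]
The proposition follows on choosing first $k$ large and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main.theorem} and \ref{conditional.theorem}]
Let $g^+(d,\chi)$ denote the number of newforms of weight one, level $d$, and character $\chi$. The decomposition into oldforms and newforms gives
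\[
g(N,\chi)=\sum_d\tau(N/d)\,g^+(d,\chi),
\]
where $d$ runs over the divisors of $N$ that are multiples of the conductor of $\chi$. Let $\delta$ be small, and call $d$ exceptional if $I(d,\chi)\ge d^{6/7-\delta}$ for some real $\chi$.

Suppose that $N$ is large and that $g(N,\chi)>N^{6/7-\delta/2}$ for some real $\chi$. By the first three cases of \eqref{MV.bound}, some divisor $d$ of $N$ satisfies $I(d,\chi)\ge N^{6/7-\delta}$. This divisor is exceptional, and the last case of \eqref{MV.bound} shows that $d\ge N^{1-2\delta}$.

By Lemma \ref{deligne.lemma} we may apply Proposition \ref{count.prop} with $\sigma=1$. Summing over dyadic intervals, we find that there are $O(Q^{1/14+\eta})$ exceptional $d\le Q$, and hence $O(Q^{1/14+\eta+2\delta})$ possibilities for $N\le Q$. This proves Theorem \ref{main.theorem}.

If $H(\sigma)$ holds with $\sigma<\frac9{10}$, then we may choose $\eta$ so that the exponent in Proposition \ref{count.prop} is negative. There are then only finitely many exceptional $d$, and hence only finitely many possibilities for $N$. This proves Theorem \ref{conditional.theorem}.
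\end{proof}

\section{Explicit bounds for prime level}
\label{prime.section}

At prime level the phases in Lemma \ref{salie.lemma} can be transferred to the modulus $c$, so that no supremum over $\theta$ is needed.

\begin{proof}[Proof of Theorem \ref{prime.theorem}]
We first recall which characters can occur (see \cite{Serre}). Every cusp form of weight one on $\Gamma_1(q)$ is new. For a newform with character $\psi$, inertia at $q$ acts as $1\oplus\psi$. Its projective image is thus cyclic of the same order as $\psi$, and this order is even because $\psi$ is odd. The order is therefore 2 or 4 for the non-dihedral types, and it is 2 for the icosahedral type. It is also 2 for the dihedral type, since the inducing quadratic field must ramify at $q$. Hence at most three characters occur, and \eqref{MV.bound} gives
\[
g_1(q,1)=I(q)+O(q^{4/5+\ep}).
\]
Here $I(q)=I(q,\chi)$ with $\chi=(\frac\cdot q)$ if $q\equiv3\pmod4$, and $I(q)=0$ otherwise. It thus suffices to prove that if $\E$ is any set of at least $Q^\kappa$ primes $q\equiv3\pmod4$ in $(Q,2Q]$, then
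\begin{equation}
\frac1{|\E|}\sum_{q\in\E}I(q)\ll Q^{6/7-\delta+\ep}
\label{mean.bound}
\end{equation}
for every $\ep>0$.

Take $L=Q^{1/7+\delta}$ and $Z=Q^{7\delta}$, so that $Q/L=L^6/Z=Q^{6/7-\delta}$ and $C\asymp Q^{5/7+12\delta}$. Take $P_1\asymp C^{1/4k}$ and $P_2=L/P_1$, choosing the constant so that the two intervals of primes are disjoint. The hypotheses $k\ge2$ and $\delta\le\frac1{70k}$, together with the definition of $\kappa$, give
\begin{equation}
P_0\gg Z,\qquad Y^k\asymp C^{1/2},\qquad Z^{2k+1}\ll C^{1/2},\qquad Z^{2k}C^{1/2}/X\asymp Q^\kappa.
\label{prime.parameters}
\end{equation}
By Proposition \ref{amplification.prop}, the bound \eqref{mean.bound} will follow from
\begin{equation}
\sum_{q\in\E}|T(q,\chi)|\ll|\E|\,Q^{\ep-1}L^8/Z.
\label{prime.goal}
\end{equation}

Since $C<Q$, only $r=q$ occurs in \eqref{T.def}. Write $a=x^6y^6$ and $\xi=a/qc$. Sali\'e's formula \eqref{salie.formula} and the congruence $\bar c/q+\bar q/c\equiv1/qc\pmod1$ give
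\[
S_\chi(a\bar c,a\bar c;q)=\chi(c)G(\chi)\sum_\pm e(\mp2\xi)\,e(\pm2a\bar q/c).
\]
We split the sum over $c$ into ranges $C'/2<c\le C'$ with $C'\le C$. The ranges with $C'\le C/Z^2$ make an acceptable contribution to \eqref{prime.goal} by \eqref{trivial.bound}.

In any other range we have $\xi\asymp\Xi$, where $\Xi=C/C'$. Multiply $w(\xi)e(\mp2\xi)$ by a smooth cutoff to this range, and regard the product as a function of $\log\xi$. It has $L^2$ norm $O(1)$, and its derivative has $L^2$ norm $O(\Xi)$. It is therefore an integral of the functions $\xi^{it}$ against a weight whose $L^1$ norm is $O(\Xi^{1/2})$. Consequently the range contributes to the left-hand side of \eqref{prime.goal} an amount
\[
\ll\Big(\frac\Xi{QC'}\Big)^{1/2}\sup_{t,\pm}\ \sum_{q\in\E}\ \sum_{x\le4X}\ \sum_{c\le C'}\big|A_{t,\pm}(x^6\bar q;c)\big|,
\]
where $A_{t,\pm}$ is the sum of Lemma \ref{moment.lemma} with $b_y=\beta_yy^{6it}$ and $h=\pm2$. By part (a) of that lemma and \eqref{prime.parameters}, the $2k$th moment of $A_{t,\pm}$ over $c\le C'$ and $s$ modulo $c$ is $\ll Q^\ep C'^{3/2}Y^{2k}$. Lemma \ref{holder.lemma} now bounds the contribution by
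\[
Q^\ep\Big(\frac CQ\Big)^{1/2}XY|\E|\,\Big(\frac{C'^{1/2}}{X|\E|}+\frac1{C'^{1/2}}\Big)^{1/2k}.
\]
We have $C/Z^2<C'\le C$ and $|\E|\ge Q^\kappa$, so by \eqref{prime.parameters} both terms in the last parentheses are $O(Z^{-2k})$. Since $(C/Q)^{1/2}XY\asymp L^8/Q$, this proves \eqref{prime.goal} and establishes the first assertion of the theorem. The second assertion is the case $k=2$ and $\delta=\frac1{140}$.
\end{proof}

\end{document}
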